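\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nf}{\mathrm{nf}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
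\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{A short proof of tautological generation for Hurwitz spaces of degrees $4$ and $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canning and Larson proved that the rational Chow groups of the Hurwitz space of non-factoring degree $k$, genus $g$ covers of $\pp^1$ are tautological in codimension less than $(g+3)/4-4$ for $k=4$, and less than $(g+4)/5-16$ for $k=5$. We give a short proof, which reaches all codimensions less than $(g+1)/k$. It needs no computer calculation and no equivalence between covers and linear algebraic data.
\end{abstract}
\maketitle

\section{Introduction}
Since Mumford's work on the moduli space of curves \cite{Mum}, one of the first things to ask about the Chow ring of a moduli space is how much of it comes from the universal family. The Hurwitz space $\cH_{k,g}$ classifies degree $k$ maps from smooth connected curves of genus $g$ to an unparametrized $\pp^1$, with arbitrary branching. Its universal family is a diagram
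\begin{center}
\begin{tikzcd}
\cC \arrow{r}{\alpha} \arrow{rd}[swap]{f} & \cP \arrow{d}{\pi} \\
& \cH_{k,g},
\end{tikzcd}
\end{center}
and the classes $f_*(c_1(\omega_f)^i\cdot \alpha^*c_1(\omega_\pi)^j)$ generate a $\qq$-subalgebra $R^*(\cH_{k,g})$ of the rational Chow ring $A^*(\cH_{k,g})$, called the \emph{tautological ring}. The tautological ring of an open substack is defined by restriction. We write $\cH_{4,g}^{\nf}\subset \cH_{4,g}$ for the open substack of covers that are not a composite of two double covers.

We recall three results on tautological generation in low degree.
\begin{enumerate}
\item[(a)] (degree $3$) Patel--Vakil \cite{PV} showed that every class on $\cH_{3,g}$ is tautological.
\item[(b)] (divisors) Deopurkar--Patel \cite{DP} showed that $A^1(\cH_{k,g})=R^1(\cH_{k,g})$ for $k\leq 5$.
\item[(c)] (stable range) Canning--Larson \cite[Theorems 1.2 and 1.4]{CL} showed that $A^i=R^i$ on $\cH_{4,g}^{\nf}$ for $i<(g+3)/4-4$, and on $\cH_{5,g}$ for $i<(g+4)/5-16$. This underlies their computation of the stable Chow rings in \cite{CL2}.
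\end{enumerate}
Our purpose is to give a simpler proof of (c). The argument yields somewhat larger ranges.

\begin{thm}\label{thm4}
For every $g \geq 0$, we have
\[A^i(\cH_{4,g}^{\nf})=R^i(\cH_{4,g}^{\nf})\quad\text{whenever } i<(g+1)/4.\]
Equivalently, a class on $\cH_{4,g}$ of such a codimension is the sum of a tautological class and a class supported on the factoring covers.
\end{thm}

\begin{thm}\label{thm5}
For every $g \geq 0$, we have
\[A^i(\cH_{5,g})=R^i(\cH_{5,g})\quad\text{whenever } i<(g+1)/5.\]
\end{thm}

\begin{rem}
Theorem \ref{thm5} applies to divisor classes as soon as $g\geq 5$. The range in (c) includes them for $g\geq 82$.
\end{rem}

\subsection*{Sketch of the proof}
We keep the plan of \cite{CL}: find a ``good open'' $\cH'_{k,g}$ with tautological Chow ring, and show that its complement is small. No result of that paper is assumed. There are three steps, and the main simplifications are in the last two.

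\vspace{.1in}
\textit{(1) Equations:} A cover of degree $4$ or $5$ is cut out in a projective bundle by equations which form a section of a vector bundle $U$ on $\pp^1$. This is due to Schreyer \cite{S}, Casnati--Ekedahl \cite{CE} and Casnati \cite{C}. In Section \ref{eqsec} we obtain such equations for the universal cover from the structure of a single fiber. The good open is the locus where $H^1(U)=0$.

\vspace{.1in}
\textit{(2) A factorization:} In \cite{CL}, the good open is identified with a stack of linear algebraic data by means of equivalences of categories; see also \cite{LVW}. Much less suffices. Writing down the equations of a cover and then solving them returns the cover. So the inclusion $\cH'_{k,g}\subset\cH_{k,g}$ \emph{factors through} a stack of equations, whose Chow ring is visibly generated by Chern classes. It follows at once that $A^*(\cH'_{k,g})$ is tautological (Section \ref{goodsec}).

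\vspace{.1in}
\textit{(3) Two inequalities:} In \cite{CL}, the codimension of the complement is bounded by minimizing piecewise linear functions of five and nine variables on a computer. The parallel estimate for quintic number fields, due to Bhargava \cite[Lemma 11]{Bh}, has $152$ cases. We show instead that the codimension $c$ of a stratum of non-factoring covers outside the good open satisfies
\[c\geq g+1-(k-1)e_1\qquad\text{and}\qquad c\geq e_1,\]
where $e_1$ is the smallest scrollar invariant. Eliminating $e_1$ gives $kc\geq g+1$. Both inequalities come from matching each possibly negative summand of $U$ with a summand of an endomorphism bundle that is at least as negative (Section \ref{codimsec}). The first was proved for simply branched complex covers by Deopurkar--Patel, using Severi varieties \cite[Section 2.1]{DP}. We have not seen the second elsewhere.

\section{Notation and conventions}
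As in \cite{CL}, the ground field $\Bbbk$ is algebraically closed, and its characteristic is $0$ or greater than $5$. Throughout, $k\in\{4,5\}$ and $n:=g+k-1$.

\subsection{Vector bundles}
For a vector bundle $A$, we write $\pp A^\vee:=\Proj\Sym^\bullet A$ and $\End A:=A^\vee\otimes A$. For an integer $m$, put
\[h(m):=h^1(\pp^1,\cO(m))=\max\{0,-m-1\}.\]
The function $h$ is non-increasing, and $h(-m)\geq m-1$.

\subsection{Intersection theory}
Chow rings have rational coefficients. For a smooth quotient stack, the equivariant Chow ring agrees with the operational Chow ring of the stack \cite[Proposition 19]{EG}. Hence every morphism of such stacks, representable or not, has a functorial pullback that respects products and Chern classes. We use the following standard facts \cite{EG,EG2}.
\begin{itemize}
\item Restriction to an open substack is surjective on $A^i$. It is bijective if the complement has codimension greater than $i$ (excision).
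\item Pullback to a vector bundle is bijective (homotopy).
\item If $\Gamma$ is a product of general and special linear groups, then $A^*(\mathrm{B}\Gamma)$ is generated by the Chern classes of the standard representations.
\item The projective bundle formula and Grothendieck--Riemann--Roch hold.
\end{itemize}

\subsection{The Hurwitz space}
Let $\cH^\dagger_{k,g}$ be the stack of covers of a fixed $\pp^1$. It is a smooth Deligne--Mumford stack of finite type and pure dimension $2n$. Its quotient by $\SL_2$ is a $\mu_2$-gerbe over its quotient by $\PGL_2$, so the two quotients have the same rational Chow rings and tautological rings, and so do corresponding open substacks. From now on, $\cH_{k,g}$ denotes the smooth quotient stack $[\cH^\dagger_{k,g}/\SL_2]$. Then $\cP=\pp W$ for a rank $2$ bundle $W$ with trivialized determinant. The class $z:=c_1(\cO_{\cP}(1))=-\frac12c_1(\omega_\pi)$ satisfies $z^2=-\pi^*c_2(W)$.

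\section{Equations for the universal cover}\label{eqsec}
We need the structure theorem for Gorenstein covers only over a point. The following combines \cite[Theorem 2.1]{CE} with the graded form of \cite[Theorem 2.1]{BE}.

\begin{thm}[Casnati--Ekedahl, Buchsbaum--Eisenbud]\label{fiber}
Let $Z$ be a Gorenstein scheme of length $k$ over an algebraically closed field. Let $E$ be the kernel of the trace on $H^0(\omega_Z)$, and let $S=\Sym^\bullet E$. The linear system $E$ embeds $Z$ in $\pp E^\vee\cong\pp^{k-2}$, and the homogeneous ideal $I\subset S$ of the image is as follows.
\begin{enumerate}
\item If $k=4$, then $I$ is generated by two independent quadrics $Q_1,Q_2$.
\item If $k=5$, then $I$ is generated by five independent quadrics $Q_1,\ldots,Q_5$, which are the signed $4\times4$ Pfaffians of an alternating $5\times5$ matrix $M$ of linear forms. The sequence
\[S(-3)^5\xrightarrow{M}S(-2)^5\xrightarrow{(Q_1,\ldots,Q_5)}I\to0\]
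is exact.
\end{enumerate}
Conversely, a finite scheme cut out by two quadrics in $\pp^2$ has length $4$, and a finite scheme cut out in $\pp^3$ by the Pfaffians of an alternating $5\times5$ matrix of linear forms has length $5$.
\end{thm}

\begin{definition}
Let $A$ and $F$ be vector bundles on a scheme or stack, of ranks $3$ and $2$ if $k=4$, and of ranks $4$ and $5$ if $k=5$. Set
\[U(A,F):=\begin{cases}\Sym^2A\otimes F^\vee&\text{if }k=4,\\ A\otimes\wedge^2F&\text{if }k=5.\end{cases}\]
A section $\eta$ of $U(A,F)$ determines a family of quadrics $Q_\eta$. For $k=4$ it is $\eta:F\to\Sym^2A$ itself. For $k=5$ it is the family of Pfaffians $\frac12\eta\wedge\eta:\wedge^4F^\vee\to\Sym^2A$. Let $Z(\eta)\subset\pp A^\vee$ be the zero scheme of these quadrics.
\end{definition}

\subsection{The universal equations}
For the universal cover $\alpha:\cC\to\cP$, define
\[\cE:=\ker(\alpha_*\omega_\alpha\to\cO_\cP),\qquad\cF:=\ker(\Sym^2\cE\to\alpha_*\omega_\alpha^{\otimes2}).\]
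The first map is surjective because it is dual to the unit. The second is surjective by Theorem \ref{fiber} and a dimension count. So $\cE$ and $\cF$ are vector bundles, and their geometric fibers are the spaces $E$ and $I_2$ attached to the fibers of $\alpha$.

\begin{prop}\label{equations}
There are a line bundle $\cL$ on $\cP$ and a section $\eta$ of $U(\cA,\cF)$, where $\cA:=\cE\otimes\cL^\vee$, such that $Q_\eta$ is injective on every fiber and $\cC\cong Z(\eta)$ over $\cP$. If $k=4$ then $\cL$ is trivial, and if $k=5$ then $\cL^{\otimes2}\cong\det\cF$.
\end{prop}
\begin{proof}
By Theorem \ref{fiber}, $\cC$ embeds in $\pp\cE^\vee$. It lies in the zero scheme of the quadrics $\cF$, and the two have the same fibers over $\cP$. As $\cC$ is flat over $\cP$, they coincide by Nakayama's lemma. For $k=4$, we take $\eta$ to be the inclusion $\cF\subset\Sym^2\cE$.

For $k=5$, let $\cL$ be the kernel of
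\[\cE\otimes\wedge^2\cF\to\Sym^3\cE\otimes\cF,\qquad X\otimes(Q\wedge Q')\mapsto XQ'\otimes Q-XQ\otimes Q'.\]
Fix a geometric point of $\cP$ and use the basis $Q_1,\ldots,Q_5$ of Theorem \ref{fiber}. The kernel at this point consists of the alternating matrices $M'$ of linear forms whose rows are syzygies of the $Q_j$. It contains $M$. Any such $M'$ equals $BM$ for a constant matrix $B$, and transposing gives $BM=MB^t$. Thus $B$ induces an endomorphism of $I=\coker M$. An endomorphism of a nonzero ideal in the normal domain $S$ is multiplication by an element of $S$, so $B$ is a scalar. The kernel at our point is therefore spanned by $M$.

Since $\cP$ is reduced, $\cL$ is a line subbundle of $\cE\otimes\wedge^2\cF$. Its inclusion is a section $\eta$ of $\cA\otimes\wedge^2\cF$. Consider
\[\tfrac12\eta\wedge\eta:\ \cL^{\otimes2}\to\Sym^2\cE\otimes\wedge^4\cF=\Hom(\cF,\Sym^2\cE)\otimes\det\cF.\]
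The signed Pfaffians of $M$ are the $Q_j$, so this map sends $M^{\otimes 2}$ to $(\text{inclusion})\otimes(Q_1\wedge\cdots\wedge Q_5)$. It therefore identifies $\cL^{\otimes2}$ with $\det\cF$, and $Q_\eta$ is a twist of the inclusion $\cF\subset\Sym^2\cE$. Hence $Z(\eta)=\cC$ inside $\pp\cA^\vee=\pp\cE^\vee$.
\end{proof}

For a single cover $\alpha:C\to\pp^1$, we write $E_\alpha,F_\alpha,L_\alpha,A_\alpha,\eta_\alpha$ for the restrictions of these objects, and $U_\alpha:=U(A_\alpha,F_\alpha)$. Riemann--Roch gives $\deg\alpha_*\omega_\alpha^{\otimes m}=(2m-1)n$. It follows that
\begin{equation}\label{degrees}
\deg E_\alpha=n,\quad\deg F_\alpha=(k-3)n,\quad\deg L_\alpha=(k-4)n,\quad\deg U_\alpha=2n.
\end{equation}

\subsection{Chern classes}
Fix an integer $N$ with $R^1\pi_*\cA(N-1)=R^1\pi_*\cF(N-1)=0$. For $j=0,1$, we obtain vector bundles
\[\cA_j:=\pi_*\cA(N-j),\qquad\cF_j:=\pi_*\cF(N-j)\]
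on $\cH_{k,g}$. The next lemma is the usual Riemann--Roch argument, as in \cite[Section 3.4]{CL}.

\begin{lem}\label{chern}
The Chern classes of $W,\cA_0,\cA_1,\cF_0,\cF_1$ are tautological.
\end{lem}
\begin{proof}
Write $R^*=R^*(\cH_{k,g})$. We have $c_1(W)=0$ and $f_*(\alpha^*z^3)=-k\,c_2(W)$, which settles the case of $W$. It also shows that $\cR:=\pi^*R^*+z\,\pi^*R^*$ is a subring of $A^*(\cP)$. Clearly $\pi_*\cR\subset R^*$. Every $x\in A^*(\cP)$ equals $\pi^*\pi_*(zx)+z\,\pi^*\pi_*x$, so $\alpha_*$ carries polynomials in $c_1(\omega_f)$ and $\alpha^*z$ into $\cR$.

By Grothendieck--Riemann--Roch for $\alpha$, the components of $\ch(\alpha_*\omega_\alpha^{\otimes m})$ lie in $\cR$. By the defining sequences, so do those of $\ch\cE$ and $\ch\cF$. The same holds for $\ch\cA$, because $c_1(\cL)$ is $0$ or $\frac12c_1(\cF)$. Grothendieck--Riemann--Roch for $\pi$ finishes the proof.
\end{proof}

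\section{Pairs of vector bundles and the good open}\label{goodsec}
Let $\cH'_{k,g}\subset\cH_{k,g}$ be the open substack of covers with $H^1(\pp^1,U_\alpha)=0$. To study it, we present bundles on $\pp^1$ by matrices of linear forms, following Bolognesi--Vistoli \cite{BV}.

\begin{prop}\label{good}
Every class on $\cH'_{k,g}$ is tautological.
\end{prop}
\begin{proof}
The diagonal of $\cP\times_{\cH_{k,g}}\cP$ has ideal sheaf $\cO(-1,-1)$. Tensor its ideal sequence with the pullback of $\cA(N)$ from one factor and push forward to the other. By our choice of $N$, this gives an exact sequence
\begin{equation}\label{res}
0\to(\pi^*\cA_1)(-N-1)\to(\pi^*\cA_0)(-N)\to\cA\to0.
\end{equation}
There is a similar sequence for $\cF$. Let $r_j$ and $s_j$ be the ranks of $\cA_j$ and $\cF_j$. The group $\Gamma:=\SL_2\times\GL_{r_0}\times\GL_{r_1}\times\GL_{s_0}\times\GL_{s_1}$ acts linearly on the space of pairs of maps
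\[\cO_{\pp^1}(-N-1)^{r_1}\to\cO_{\pp^1}(-N)^{r_0},\qquad\cO_{\pp^1}(-N-1)^{s_1}\to\cO_{\pp^1}(-N)^{s_0}.\]
Let $\Omega$ be the open set where both maps are injective at every point of $\pp^1$ and their cokernels $A,F$ satisfy $H^1(U(A,F))=0$. By cohomology and base change, the spaces $H^0(U(A,F))$ form a $\Gamma$-equivariant vector bundle over $\Omega$.

In the total space of this bundle, let $Y$ be the set of $\eta$ such that $Z(\eta)\to\pp^1$ is finite and $Z(\eta)$ is a smooth connected curve of genus $g$. This set is open. Indeed, finiteness is an open condition. Where it holds, the family of schemes $Z(\eta)$ has constant fiber length $k$ by Theorem \ref{fiber}, and so is flat, the base being reduced. The remaining conditions are open in flat proper families. Put $\cY:=[Y/\Gamma]$. By homotopy and excision, $A^*(\cY)$ is generated by the Chern classes of the five standard representations of $\Gamma$.

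We now have morphisms
\[\cH'_{k,g}\xrightarrow{\ \iota\ }\cY\xrightarrow{\ \rho\ }\cH_{k,g}.\]
Here $\rho$ is given by the family of covers $Z(\eta)$. The morphism $\iota$ is given by $W$, the resolutions \eqref{res} of $\cA$ and $\cF$, and the section $\eta$ of Proposition \ref{equations}. That proposition says that $\rho\circ\iota$ is isomorphic to the open inclusion. Hence $\iota^*\rho^*$ is surjective, and so $\iota^*$ is surjective. Finally, $\iota$ pulls the five standard representations back to $W,\cA_0,\cA_1,\cF_0,\cF_1$, and Lemma \ref{chern} applies.
\end{proof}

\section{Codimension bounds}\label{codimsec}
Fix a cover $\alpha:C\to\pp^1$ and drop the subscript $\alpha$. Choose splittings
\[E=\bigoplus\cO(e_i),\quad e_1\leq e_2\leq\cdots,\qquad F=\bigoplus\cO(f_j),\quad f_1\leq f_2\leq\cdots.\]
The \emph{stratum} of $\alpha$ is the locally closed set of covers with the same $e_i$ and $f_j$. There are finitely many strata, as $\cH_{k,g}$ has finite type. Define
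\begin{align}
u&:=h^1(\End A)+h^1(\End F)-h^1(U)\notag\\
&\phantom{:}=\sum_{i<j}h(e_i-e_j)+\sum_{i<j}h(f_i-f_j)-h^1(U).\label{udef}
\end{align}
Deopurkar--Patel \cite{DP} identify $u$ as the codimension of the stratum. We need only one inequality, which is an orbit count.

\begin{lem}\label{stratum}
The stratum of $\alpha$ has codimension at least $u$ in $\cH_{k,g}$.
\end{lem}
\begin{proof}
Let $T\subset H^0(U)$ be the open set of sections that define smooth connected covers of genus $g$. The morphism $T\to\cH^\dagger_{k,g}$ is constant on the orbits of $G:=\Aut A\times\Aut F$. By Proposition \ref{equations}, each cover $C'$ in the stratum is $Z(\eta')$ for some $\eta'\in T$ such that $Q_{\eta'}$ is injective and the fibers of $C'$ span those of $\pp A^\vee$.

We claim that the stabilizer of $\eta'$ has dimension at most $1$. It acts on $C'$ through the finite group $\Aut(C'/\pp^1)$, so it is enough to consider elements $(\xi,\psi)$ that act trivially on $C'$. Such an element acts on $\cO_{\pp A^\vee}(1)|_{C'}$ by a constant $\lambda$. Since the fibers of $C'$ span, $\xi$ is the scalar $\lambda$. Since $Q_{\eta'}$ is injective, $\lambda$ determines $\psi$ if $k=4$, and $\wedge^4\psi$ if $k=5$. Either way there are finitely many $\psi$ for each $\lambda$, which proves the claim.

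It follows that the stratum in $\cH^\dagger_{k,g}$ has dimension at most
\[\dim T-(\dim G-1)=h^0(U)-h^0(\End A\oplus\End F)+1.\]
The bundle $U$ has degree $2n$ and rank $12$ or $40$. The bundle $\End A\oplus\End F$ has degree $0$ and rank $13$ or $41$, respectively. By Riemann--Roch, the right side equals $2n-u$.
\end{proof}

The splittings give coordinates $X_1,\ldots,X_{k-1}$ on the generic fiber $\pp^{k-2}_K$ of $\pp A^\vee$, where $K=\Bbbk(\pp^1)$. They also give a basis $Q_1,Q_2,\ldots$ of the quadrics $Q_\eta$ that cut out the generic fiber $C_K$. The scheme $C_K=\Spec\Bbbk(C)$ is a single reduced point, and it lies in no hyperplane. This has the following consequence.
\begin{itemize}
\item[$(*)$] \emph{No nonzero linear form over $K$ vanishes at a geometric point of $C_K$. In particular, no $Q_j$ is a product of two linear forms over $K$.}
\end{itemize}
A component of $\eta$ in a summand of negative degree must vanish, so $(*)$ limits which summands of $U$ can be negative.

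\subsection{Degree $4$}
Here $U=\bigoplus\cO(e_i+e_j-f_l)$, summed over $i\leq j$ and $l=1,2$. The summand indexed by $(i,j,l)$ holds the coefficient of $X_iX_j$ in $Q_l$. The following constraints go back to Schreyer \cite{S}; see also \cite[Proposition 5.6]{CL}.

\begin{lem}\label{pos4}
If $\alpha$ does not factor, then $2e_1\geq f_1$, $2e_2\geq f_2$ and $e_1+e_3\geq f_2$.
\end{lem}
\begin{proof}
If $2e_1<f_1$, then $[1:0:0]\in C_K$. If $2e_2<f_2$, then $X_3$ divides $Q_2$. Both contradict $(*)$. If $e_1+e_3<f_2$, then $Q_2$ is a nonzero form in $X_2$ and $X_3$ alone. The function $X_2/X_3\in\Bbbk(C)$ is not in $K$, by $(*)$, so it generates a quadratic extension of $K$, and $\alpha$ factors.
\end{proof}

\begin{prop}\label{bound4}
If $\alpha$ does not factor, then $u\geq g+1-3e_1$. If moreover $H^1(U)\neq0$, then $u\geq e_1$.
\end{prop}
\begin{proof}
Let $w:=2e_1-f_2$, the least degree of a summand of $U$. By Lemma \ref{pos4}, only two of these degrees can be negative, and they satisfy
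\[w\geq f_1-f_2,\qquad e_1+e_2-f_2\geq e_2-e_3.\]
The second inequality lets us cancel $h(e_1+e_2-f_2)$ against $h(e_2-e_3)$ in \eqref{udef}. Since $h(e_1-e_2)+h(e_1-e_3)\geq n-3e_1-2$, we are left with
\[u\geq(n-3e_1-2)+h(f_1-f_2)-h(w).\]
The first inequality now gives $u\geq n-3e_1-2=g+1-3e_1$. If $H^1(U)\neq0$, then $w\leq-2$. Using $n=f_1+f_2$, we get
\[u\geq(n-3e_1-2)+(f_2-f_1-1)+(w+1)=e_1-w-2\geq e_1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
For a non-factoring cover outside $\cH'_{4,g}$, Proposition \ref{bound4} gives $4u\geq(g+1-3e_1)+3e_1=g+1$. By Lemma \ref{stratum}, such covers have codimension at least $(g+1)/4$. So for $i<(g+1)/4$, the restriction
\[A^i(\cH^{\nf}_{4,g})\to A^i(\cH^{\nf}_{4,g}\cap\cH'_{4,g})\]
is bijective. By Proposition \ref{good} and excision, the subspace $R^i(\cH^{\nf}_{4,g})$ already maps onto the target.
\end{proof}

\subsection{Degree $5$}
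By \eqref{degrees}, we have $U=\bigoplus\cO(e_i+f_j+f_l-n)$, summed over $1\leq i\leq4$ and $1\leq j<l\leq5$. View $\eta$ as an alternating matrix $M$ of linear forms. The summand indexed by $(i,j,l)$ holds the coefficient of $X_i$ in $M_{jl}$. Borrowing Bhargava's letters, we call its degree $a_{jl},b_{jl},c_{jl}$ or $d_{jl}$ according as $i=1,2,3$ or $4$.

The next lemma is Bhargava's reducibility criterion \cite[Lemma 10]{Bh}. Its form for covers appears in \cite[Theorem 1.5(i)]{FV}, where it is credited to Canning--Larson. We include the proof.

\begin{lem}\label{pos5}
If $i+j+l\geq8$, then $e_i+f_j+f_l-n\geq0$.
\end{lem}
\begin{proof}
The degree is non-decreasing in each index, so it suffices to treat the seven triples with $i+j+l=8$. If one of these has negative degree, then its coefficient vanishes, and so does every coefficient obtained by lowering indices. We contradict $(*)$ in each case.

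Consider $Q_5=M_{12}M_{34}-M_{13}M_{24}+M_{14}M_{23}$. If $d_{13}<0$, then $Q_5=M_{14}M_{23}$. If $c_{14}<0$ or $c_{23}<0$, then $X_4$ divides $Q_5$.

In the other four cases, we find a geometric point of $C_K$ on the line $\ell=\{X_3=X_4=0\}$. Note that all five Pfaffians vanish wherever two rows of $M$ vanish, and wherever its upper left $4\times4$ block vanishes. If $a_{25}<0$, the first two rows vanish at $[1:0:0:0]$. If $a_{34}<0$, the block vanishes there. If $b_{24}<0$, the block vanishes at a zero of $M_{34}$ on $\ell$. If $b_{15}<0$, the first row vanishes along $\ell$, hence so do $Q_2,\ldots,Q_5$, and we take a zero of $Q_1$ on $\ell$.
\end{proof}

\begin{prop}\label{bound5}
We have $u\geq g+1-4e_1$. If $H^1(U)\neq0$, then also $u\geq e_1$.
\end{prop}
\begin{proof}
Call the sixteen non-negative integers $x_{ij}:=e_j-e_i$ and $y_{ij}:=f_j-f_i$, for $i<j$, the \emph{gaps}. By \eqref{udef} and Lemma \ref{pos5},
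\begin{equation}\label{u5}
u=\sum_\beta h(-\beta)-\sum_v h(v),
\end{equation}
where $\beta$ runs over the gaps and $v$ over the thirteen degrees with $i+j+l\leq7$. We match these thirteen degrees with distinct gaps:
\[
\begin{array}{c||ccccccc|cccccc}
v&a_{15}&a_{23}&a_{24}&b_{13}&b_{14}&b_{23}&c_{13}&a_{12}&a_{13}&a_{14}&b_{12}&c_{12}&d_{12}\\
\beta&y_{12}&y_{35}&y_{45}&x_{24}&x_{23}&y_{34}&x_{34}&y_{15}&y_{14}&y_{13}&y_{25}&y_{24}&y_{23}\\ \hline
v+\beta&a_{25}&a_{25}&a_{25}&d_{13}&c_{14}&b_{24}&d_{13}&a_{25}&a_{34}&a_{34}&b_{15}&c_{14}&d_{13}
\end{array}
\]
The bottom row is non-negative by Lemma \ref{pos5}, so $h(v)\leq h(-\beta)$ in each column. Cancelling all thirteen columns from \eqref{u5} leaves the first bound:
\[u\geq h(-x_{12})+h(-x_{13})+h(-x_{14})\geq n-4e_1-3=g+1-4e_1.\]

Now suppose that $H^1(U)\neq0$. Then the least degree $w:=a_{12}$ is at most $-2$. This time, cancel only the first seven columns. The nine gaps that remain are $x_{12},x_{13},x_{14}$ and the $y_{jl}$ with $j\leq2<l$. Their sum is
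\[(n-4e_1)+(4n-5f_1-5f_2)=e_1-5w.\]
The six degrees that remain are $w$ and $w+\beta$ for $\beta=x_{12},x_{13},x_{14},y_{23},y_{24}$. Writing $\phi(\beta):=h(-\beta)-h(w+\beta)$, we therefore have
\begin{equation}\label{rest}
u\geq(w+1)+\sum_{\beta=x_{12},x_{13},y_{23}}\phi(\beta)+\bigl(\phi(x_{14})+\phi(y_{24})\bigr)+\sum_{\beta=y_{13},y_{14},y_{15},y_{25}}(\beta-1).
\end{equation}
Every gap satisfies
\begin{equation}\label{single}
\phi(\beta)\geq\beta+w+1.
\end{equation}
Indeed, this is an equality for $\beta=0$, and for $\beta\geq1$ we have $h(w+\beta)\leq-w-2$. For the bracketed pair, we claim the stronger bound
\begin{equation}\label{pair}
\phi(x_{14})+\phi(y_{24})\geq x_{14}+y_{24}+w.
\end{equation}
If $h(w+\beta)=0$ for one of these two gaps, then $\phi(\beta)\geq\beta-1$, and we apply \eqref{single} to the other. Otherwise $\phi(\beta)\geq2\beta+w$ for both, so the left side of \eqref{pair} is at least twice the right side. The right side is $d_{14}$, which is non-negative by Lemma \ref{pos5}. This proves the claim.

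Each of the nine gaps occurs once in \eqref{rest}. Substituting \eqref{single} and \eqref{pair} gives
\[u\geq(e_1-5w)+(w+1)+3(w+1)+w-4=e_1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
For a cover outside $\cH'_{5,g}$, Proposition \ref{bound5} gives $5u\geq(g+1-4e_1)+4e_1=g+1$. By Lemma \ref{stratum} and excision, $A^i(\cH_{5,g})\to A^i(\cH'_{5,g})$ is bijective for $i<(g+1)/5$. By Proposition \ref{good}, the subspace $R^i(\cH_{5,g})$ already maps onto the target.
\end{proof}

\section{Concluding remark}
None of the thirteen columns in the proof of Proposition \ref{bound5} can be left out. A smooth degree $5$ cover contained in the total space of $\cO_{\pp^1}(m)$, with $m\geq1$, has $(e_i)=(m,2m,3m,4m)$. The five non-negative degrees $a_{25},a_{34},b_{15},b_{24},d_{13}$ have sum $e_1+e_2-e_3=0$. So all five vanish, which forces $(f_j)=(2m,3m,4m,5m,6m)$. The summand of $U$ indexed by $(i,j,l)$ then has degree $(i+j+l-8)m$, and all thirteen degrees in the top row of the table are negative.

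In the version of \cite{CL} that we consulted, the proof of Lemma 5.13 allows for eleven negative summands and omits $a_{15}$ and $a_{24}$. The example shows that these two must be counted as well. The statement of the main theorem there is unaffected, since it follows from Theorem \ref{thm5}.

\end{document}
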